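# One Alexander polynomial detects all fibered classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Vidussi proved that the twisted Alexander polynomials of all finite quotients of a 3-manifold group together decide whether a cohomology class is fibered. We prove that one quotient suffices for all classes at once. Every compact orientable 3-manifold with empty or toroidal boundary has a finite cover such that a nonzero real class is fibered if and only if the ordinary Alexander polynomial of its pullback has odd leading coefficient. We also show that a non-fibered integral class has vanishing twisted Alexander polynomial for an epimorphism onto every sufficiently large alternating group. Finally, we show that one finite quotient computes the Bieri–Neumann–Strebel invariant of any virtually RFRS group of deficiency one.

## 1. Introduction

Throughout, a *3-manifold* $N$ is compact, connected and orientable, with empty or toroidal boundary. We write $\pi=\pi_1(N)$ and denote the Thurston seminorm by $x_N$. A nonzero class $\phi\in H^1(N;\mathbb R)$ is *fibered* if it is represented by a closed 1-form that is nonsingular on $N$ and on $\partial N$. For integral classes this means that $\phi$ is induced by a fibration $N\to S^1$.

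Given $\phi\neq0$, fix a finitely generated subgroup $\Lambda\subset\mathbb R$ containing $\phi(\pi)$. For integral $\phi$ one can take $\Lambda=\mathbb Z$. Write elements of the unique factorization domain $\mathbb Z[\Lambda]$ as $f=\sum a_rt^r$. Let $\operatorname{lc}f$ be the coefficient of the highest power, with $\operatorname{lc}0=0$. Let $\operatorname{span}f$ be the highest exponent minus the lowest. Both notions extend to nonzero fractions. We call $f$ *monic* if $\operatorname{lc}f=\pm1$.

For $\rho\colon\pi\to GL(d,\mathbb Z)$ put $\rho_\phi(g)=t^{\phi(g)}\rho(g)$. Let $\Delta^\rho_{\phi,i}$ be the order of the twisted homology module $H_i(N;\mathbb Z[\Lambda]^d)$. The *twisted Alexander polynomial* is $\Delta^\rho_\phi=\Delta^\rho_{\phi,1}$. When it is nonzero, the *torsion* is
$$\tau^\rho_\phi=\Delta^\rho_{\phi,1}\big/\big(\Delta^\rho_{\phi,0}\Delta^\rho_{\phi,2}\big).$$
A *finite quotient* is an epimorphism $\alpha$ onto a finite group, which we identify with the associated regular representation. Thus $\Delta^\alpha_\phi$ is the ordinary Alexander polynomial of the pullback of $\phi$ to the cover defined by $\ker\alpha$. The definition of $\Delta^\rho_\phi$ applies equally to finitely presented groups.

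### Previous results

- Friedl and Vidussi [FV11] proved that an integral class $\phi$ is fibered if and only if, for every finite quotient $\alpha$, the polynomial $\Delta^\alpha_\phi$ is monic and has the degree prescribed by $x_N(\phi)$.
- They later proved the *vanishing theorem* [FV13]: for each non-fibered integral $\phi$ there is an $\alpha$ with $\Delta^\alpha_\phi=0$. Ishikawa, Morifuji and Suzuki [IMS] determined which finite groups occur in this way for some knot.
- Sikorav [Si] proved that monicity for all $\alpha$ characterizes fibered real classes on most closed 3-manifolds, namely those with virtually residually torsion-free nilpotent fundamental group.
- Liu and Suciu [LS] described the non-fibered real classes as the closure of a union of tropical varieties, taken over all finite-image representations. They raise the possibility that one representation per non-fibered face suffices. They also ask for which other groups twisted invariants compute the Bieri–Neumann–Strebel (BNS) invariant.

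Each of these criteria quantifies over all finite quotients or all finite-image representations, and the one that obstructs fibering depends on the class.

### New results

**Theorem A.** *Let $N$ be a 3-manifold and $p$ a prime. There is a finite-index normal subgroup $K\le\pi$ with the following property. For every finite quotient $\alpha$ with $\ker\alpha\le K$ and every nonzero $\phi\in H^1(N;\mathbb R)$, the following are equivalent:*

1. *$\phi$ is fibered;*
2. *$\Delta^\alpha_\phi$ is monic;*
3. *$p$ does not divide $\operatorname{lc}\Delta^\alpha_\phi$.*

So one cover decides fiberedness for all classes, rational or not, without knowledge of the Thurston norm. The vanishing theorem has no such uniform version, even if finitely many quotients are allowed (Proposition 4.1).

Twisted torsions are known to detect the Thurston norm [FV15, FN]. We deduce Theorem A by showing that one representation detects the norm and the fibered classes simultaneously.

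**Theorem B.** *Let $N\ne S^1\times D^2$ be an irreducible 3-manifold and $p$ a prime. There is a representation $\rho\colon\pi\to GL(d,\mathbb Z)$ with finite image such that, for every nonzero $\phi\in H^1(N;\mathbb R)$:*

1. *$\Delta^\rho_\phi\neq0$ and $\operatorname{span}\tau^\rho_\phi=d\cdot x_N(\phi)$;*
2. *$\operatorname{lc}\Delta^\rho_\phi$ is $\pm1$ if $\phi$ is fibered, and is divisible by $p$ otherwise.*

For a single class, we strengthen the vanishing theorem by prescribing the finite group.

**Theorem C.** *Let $N$ be a 3-manifold and let $\phi\in H^1(N;\mathbb Z)$ be nonzero and non-fibered. For every sufficiently large $n$ there is an epimorphism $\alpha\colon\pi\to\operatorname{Alt}(n)$ with $\Delta^\alpha_\phi=0$.*

In particular, any infinite family of alternating groups detects fiberedness of integral classes.

The last theorem goes beyond 3-manifolds. For $k=\mathbb Z$ or $\mathbb Q$, let $\operatorname{Nov}_k(G,\phi)$ be the Novikov ring. It consists of the formal sums $\sum a_gg$ whose support meets each set $\{\phi\ge r\}$ in a finite set. By a theorem of Sikorav (see [Fi, Theorem 5.3]), the BNS invariant is, up to a sign convention,
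$$\Sigma(G)=\{\phi\ne0: H_1(G;\operatorname{Nov}_{\mathbb Z}(G,\phi))=0\}.$$
The definition of RFRS is recalled in Section 6.

**Theorem D.** *Let $G$ be a finitely generated virtually RFRS group.*

1. *Let $J$ be a square matrix over $\mathbb ZG$. There is a finite-index normal subgroup $K\le G$ such that, for every finite quotient $\alpha$ with $\ker\alpha\le K$ and every nonzero $\phi\colon G\to\mathbb R$, the matrix $J$ is invertible over $\operatorname{Nov}_{\mathbb Z}(G,\phi)$ if and only if $\det\alpha_\phi(J)$ is monic.*
2. *If $G$ has a presentation of deficiency one, there is a finite quotient $\alpha$ such that $\Sigma(G)=\{\phi\neq0:\Delta^\alpha_\phi\text{ is monic}\}$.*

Part 2 applies, for example, to all hyperbolic free-by-cyclic groups, by [HW, Ag13, Ag08].

The proofs of Theorems A and B do not use the detection theorems of [FV11, FV13]. From [FV15] we take the idea of combining Agol's virtual fibering theorem with a generic character. Two further steps are needed. Applying Agol's theorem twice forces a non-fibered class to select a positive-dimensional face of a Newton polytope. We then choose a character at which the polynomial of that face is nonzero, but vanishes modulo a prime above $p$. We obtain no bound on the degree of the cover.

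## 2. Determinants and characters

Chain complexes consist of left modules, matrices act on row vectors from the right, and coefficient modules are right modules. We write $H(G)=H_1(G;\mathbb Z)/\text{torsion}$.

**Lemma 2.1.** *Let $X$ be a 3-manifold or the 2-complex of a deficiency-one presentation. Put $G=\pi_1(X)$ and let $\phi\ne0$. There are a square matrix $J$ over $\mathbb ZG$ and elements $x,y\in G$ with $\phi(x),\phi(y)\neq0$, all taken from a finite list depending only on $X$, with the properties below. All references to $y$ are omitted unless $X$ is a closed 3-manifold.*

(a) *If a ring homomorphism $\mathbb ZG\to R$ makes $x-1$ and $y-1$ invertible, then $H_1(X;R)$ is the cokernel of $J$ over $R$.*

(b) *For every $\rho\colon G\to GL(d,\mathbb Z)$ we have $\operatorname{lc}\Delta^\rho_\phi=\pm\operatorname{lc}\det\rho_\phi(J)$.*

(c) *If $\Delta^\rho_\phi\ne0$, then, up to a factor $\pm t^r$,*
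$$\tau^\rho_\phi=\frac{\det\rho_\phi(J)}{\det\rho_\phi(x-1)\,\det\rho_\phi(y-1)}.$$

*Proof.* A 3-manifold with nonempty toroidal boundary is simple homotopy equivalent to a 2-complex with one vertex and Euler characteristic zero. For a closed 3-manifold, use the cell structure given by a Heegaard splitting. In all cases $\partial_1$ has entries $x_j-1$, where the $x_j$ generate $G$. In the closed case, suitable lifts and orientations give $\partial_3$ the entries $y_i-1$, where the $y_i$ also generate $G$.

Choose $x=x_j$ and $y=y_i$ outside $\ker\phi$. Let $J$ be $\partial_2$ with the corresponding column and row deleted. Over $R$, the vertex and the 1-cell $x$ span an acyclic subcomplex. The 3-cell and the 2-cell corresponding to $y$ give an acyclic quotient complex. Removing them leaves the two-term complex given by $J$. This proves (a). It also proves (c), since Reidemeister torsion is the alternating product of the orders of the homology modules [Tu, Theorems 2.2 and 4.7].

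For (b), let $S$ be the localization of $\mathbb Z[\Lambda]$ at its monic elements. The determinants of $\rho_\phi(x-1)$ and $\rho_\phi(y-1)$ are monic, so the same cancellation applies over $S$. Orders commute with localization. Hence $\Delta^\rho_\phi$ and $\det\rho_\phi(J)$ differ by a unit of $S$. Such a unit has leading coefficient $\pm1$, because $\operatorname{lc}\colon S\to\mathbb Z$ is multiplicative. ∎

**Lemma 2.2.** *Suppose an integral representation $\rho$ of $G$ factors through a finite quotient $\alpha$. For every square matrix $J$ over $\mathbb ZG$, the element $\det\rho_\phi(J)$ divides a power of $\det\alpha_\phi(J)$ in $\mathbb Z[\Lambda]$.*

*Consequently, in the setting of Lemma 2.1, every prime dividing $\operatorname{lc}\Delta^\rho_\phi$ divides $\operatorname{lc}\Delta^\alpha_\phi$, and $\Delta^\rho_\phi=0$ implies $\Delta^\alpha_\phi=0$.*

*Proof.* By Maschke's theorem, $\rho\oplus\rho'\cong\alpha^{\oplus k}$ over $\mathbb Q$ for some $\rho'$ and $k$. A rational representation of a finite group preserves a lattice, so we may take $\rho'$ integral. Now take determinants. ∎

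The next lemma is the arithmetic step. For $g\in\mathbb Z[H]$ and a character $\omega\colon H\to\mathbb C^\times$, write $g(\omega)$ for the value of $g$ at $\omega$. If $\omega$ has finite order, let $\mathbb Q(\omega)$ be the field generated by its values, and let $\operatorname{Nm}$ be the norm from this field to $\mathbb Q$.

**Lemma 2.3.** *Let $H$ be a finitely generated free abelian group and $p$ a prime. Suppose $g\in\mathbb Z[H]$ has at least two coefficients not divisible by $p$. Let $g_1,\dots,g_s\in\mathbb Z[H]$ be nonzero. Then there is a finite-order character $\omega$ with $g_i(\omega)\ne0$ for all $i$ and $p\mid\operatorname{Nm}g(\omega)$.*

*Proof.* Fix a maximal ideal $\mathfrak p$ above $p$ in the ring of all algebraic integers. Its residue field is $\overline{\mathbb F}_p$. The reduction of $g$ is not a unit of $\overline{\mathbb F}_p[H]$, so it vanishes at some character $H\to\overline{\mathbb F}_p^\times$. Lift this character to a complex character $\omega_0$ of finite order prime to $p$.

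The characters of $p$-power order are Zariski dense in $\operatorname{Hom}(H,\mathbb C^\times)$. So one of them, $\omega_1$, satisfies $\prod_i g_i(\omega_0\omega_1)\ne0$. Roots of unity of $p$-power order are congruent to $1$ modulo $\mathfrak p$. Hence $g(\omega_0\omega_1)\in\mathfrak p$, and we take $\omega=\omega_0\omega_1$. ∎

If $L\le G$ has finite index and $\omega$ is a finite-order character of $L$, then $L$ acts through $\omega$ on the ring of integers of $\mathbb Q(\omega)$. We write $\rho^\omega$ for the induced integral representation of $G$. It has finite image and dimension $[G:L]\,[\mathbb Q(\omega):\mathbb Q]$. Over $\mathbb C$ it is the sum of the representations induced from the Galois conjugates of $\omega$.

For a nonzero element $f$ of a group ring and a real class $\xi$, let $\deg_\xi f$ be the maximum of $\xi$ on the support of $f$. The *leading part* $\operatorname{in}_\xi f$ is the sum of the terms at which this maximum is attained. A given $f$ has only finitely many leading parts.

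## 3. Proof of Theorem B

### 3.1. Results used

We denote a class and its pullbacks to finite covers by the same letter.

**(T1)** [Th, Ga, St] The seminorm $x_N$ is polyhedral. Call the components of the set on which it is locally linear the *top cones*. Every fibered class lies in a top cone, and all nonzero classes in that cone are fibered. Passing to a cover of degree $k$ multiplies the norm by $k$ and preserves both fiberedness and non-fiberedness.

**(T2)** [Tu]; see also [FV15, §3]. If $b_1(N)\ge2$, the multivariable Alexander polynomial $\Delta_N=\sum a_hh\in\mathbb Z[H(\pi)]$ is symmetric up to a unit. For a finite-order character $\omega$ of $H(\pi)$ and $\phi\neq0$, the Reidemeister torsion of the rank-one representation $\omega t^\phi$ is
$$\tau(N;\omega t^\phi)=\sum a_h\,\omega(h)\,t^{\phi(h)},$$
up to a root of unity and a power of $t$.

**(T3)** If $\xi$ is fibered, its untwisted Alexander polynomial is monic. Unless $N$ is $S^1\times S^2$ or $S^1\times D^2$, its untwisted torsion has span $x_N(\xi)$. If $b_1(N)\ge2$, then $\operatorname{in}_\xi\Delta_N$ is a single term with coefficient $\pm1$.

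For rational classes, the first two assertions of (T3) are classical [Mc]. This also covers $b_1(N)=1$. If $b_1(N)\ge2$, they show that the function $\deg_\xi\Delta_N+\deg_{-\xi}\Delta_N$ equals $x_N(\xi)$ on each fibered cone, so it is linear there. Both summands are convex, so both are linear there. The whole cone therefore selects one vertex of the Newton polytope, and its negative selects one vertex as well. This gives (T3) for real classes.

**(T4)** If $N$ is irreducible and $\pi$ is virtually RFRS, then $N$ has a finite cover in which every class pulled back from $N$ is a limit of fibered classes. This is Agol's theorem [Ag08], in the form given in [FV15, §5.1]. The hypothesis on $\pi$ holds for every irreducible $N$ that is not a closed graph manifold [Ag13, Wis, PW18, Liu]. Here graph manifolds include Seifert and Sol manifolds.

We also use the following computation. Let $N'\to N$ be a finite cover and $\omega$ a finite-order character of $\pi_1(N')$. Suppose $\tau(N';\omega t^\phi)$ is nonzero, with span $x_{N'}(\phi)$ and leading coefficient $c$. By Shapiro's lemma and Lemma 2.1 applied to $N'$, the torsion $\tau^{\rho^\omega}_\phi$ is the product of the Galois conjugates of $\tau(N';\omega t^\phi)$. Hence
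$$\operatorname{span}\tau^{\rho^\omega}_\phi=\dim\rho^\omega\cdot x_N(\phi),\qquad \operatorname{lc}\Delta^{\rho^\omega}_\phi=\pm\operatorname{Nm}c. \tag{1}$$

If every nonzero class on $N$ is fibered, the trivial representation proves Theorem B, by (T3). We therefore assume that $N$ has a nonzero non-fibered class.

### 3.2. Manifolds that are not closed graph manifolds

Apply (T4) twice. This gives finite covers $N_2\to N_1\to N$ such that every class on $N$ is a limit of fibered classes of $N_1$, and every class on $N_1$ is a limit of fibered classes of $N_2$.

The manifold $N_1$ has both fibered and non-fibered nonzero classes. Thus $b_1(N_2)\ge b_1(N_1)\ge2$. Put $f=\Delta_{N_2}$, which is nonzero by (T3). Let $V$ be the set of points in the support of $f$ that are selected by fibered classes of $N_2$. Their coefficients are $\pm1$. By (T3) and continuity, every $\xi\in H^1(N_1;\mathbb R)$ satisfies
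$$\deg_\xi f=\max_{v\in V}\xi(v),\qquad \deg_\xi f+\deg_{-\xi}f=x_{N_2}(\xi). \tag{2}$$

**Claim.** *If $0\neq\phi\in H^1(N;\mathbb R)$ is not fibered, then $\operatorname{in}_\phi f$ has at least two coefficients equal to $\pm1$.*

Suppose not. Then $\phi$ attains its maximum on $V$ at only one point. By the first equation of (2), the function $\xi\mapsto\deg_\xi f$ is linear near $\phi$ in $H^1(N_1;\mathbb R)$. By the symmetry of $f$, the function $\deg_{-\xi}f-\deg_\xi f$ is linear everywhere. The second equation of (2) now shows that $x_{N_1}$ is linear near $\phi$.

So $\phi$ lies in a top cone of $N_1$. This cone is open and $\phi$ is a limit of fibered classes, so the cone is fibered. By (T1), $\phi$ is fibered on $N$. This contradiction proves the claim.

Let $\mathcal F$ be the finite set of leading parts $\operatorname{in}_\phi f$, where $\phi$ ranges over the nonzero non-fibered classes of $N$. For each $g\in\mathcal F$, Lemma 2.3 gives a finite-order character $\omega_g$ of $H(\pi_1N_2)$ such that no leading part of $f$ vanishes at $\omega_g$, and $p\mid\operatorname{Nm}g(\omega_g)$. Set
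$$\rho=\bigoplus_{g\in\mathcal F}\rho^{\omega_g}.$$

Let $\phi$ be any nonzero class on $N$. Neither $\operatorname{in}_\phi f$ nor $\operatorname{in}_{-\phi}f$ vanishes at $\omega_g$. By (T2) and (2), the torsion $\tau(N_2;\omega_gt^\phi)$ has span $x_{N_2}(\phi)$ and leading coefficient $(\operatorname{in}_\phi f)(\omega_g)$. Equation (1) gives part 1 of Theorem B, together with
$$\operatorname{lc}\Delta^\rho_\phi=\pm\prod_{g\in\mathcal F}\operatorname{Nm}\big((\operatorname{in}_\phi f)(\omega_g)\big).$$
If $\phi$ is fibered, every factor is $\pm1$ by (T3). Otherwise the factor indexed by $g=\operatorname{in}_\phi f$ is divisible by $p$.

### 3.3. Closed graph manifolds

As in [FN], we use a character that is nontrivial on all Seifert fibers. We need its value on every fiber to be $\zeta=e^{2\pi i/p}$.

The manifold $N$ is not covered by a torus bundle, since all nonzero classes on a torus bundle are fibered. Hence it has a finite cover $N_1$ that is a union, along tori, of pieces $F\times S^1$ with two properties:

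- each $F$ is orientable, with positive genus and nonempty boundary;
- on each torus, the two oriented fibers are linearly independent or equal.

For non-geometric $N$ this is [KL, Lemma 2.1]. For Seifert fibered $N$, pass to a circle bundle over an orientable surface of genus at least two and cut along a nonseparating vertical torus.

We may assume that every $F$ has at least two boundary components. To arrange this, choose a nonseparating vertical torus inside each piece and take the double cover dual to their union.

On each decomposing torus $T$, choose a character $\omega_T$ of $p$-power order that takes the value $\zeta$ on both fibers. This is possible because the group of $p$-power roots of unity is divisible. Let $q$ be a power of $p$ such that $\omega_T^q=1$ for all $T$.

Since each $F$ has at least two boundary components, the mod $q$ homology of each boundary torus injects into that of its piece. The mod $q$ homology cover $\widetilde F\times S^1$ of a piece therefore induces, over each boundary torus $T$, the cover corresponding to $qH_1(T)$. Copies of these covers glue together to give a connected finite cover $N_2\to N_1$ [He, Theorem 2.2].

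On a torus $\widetilde T$ above $T$, identify $H_1(\widetilde T)$ with $qH_1(T)$ and define
$$\omega_{\widetilde T}(qz)=\omega_T(z).$$
This character takes the value $\zeta$ on both fibers upstairs.

Each boundary curve of $F$ has $q^{b_1(F)-1}$ preimage components in $\widetilde F$, all with the same character value. This number is a multiple of $q$. So the product of the character values over $\partial\widetilde F$ is $1$, and the boundary characters extend over $\widetilde F\times S^1$ with values in the $q$-th roots of unity. By the Mayer–Vietoris sequence, these extensions come from a finite-order character $\omega$ of $\pi_1(N_2)$.

Let $z_v$ be the fiber of the piece $\widetilde F_v\times S^1$ of $N_2$, and put $e_v=-\chi(\widetilde F_v)>0$. Since $\omega(z_v)=\zeta\ne1$, all pieces and tori are acyclic for $\omega t^\phi$. The tori have trivial torsion. The product and gluing formulas for torsion give
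$$\tau(N_2;\omega t^\phi)=\prod_v\big(\zeta t^{\phi(z_v)}-1\big)^{e_v}.$$
On the other hand, $x_{N_2}(\phi)=\sum_ve_v|\phi(z_v)|$, and $\phi$ is fibered exactly when all $\phi(z_v)$ are nonzero [EN, §§3–4]. These statements pass from rational to real classes by continuity and (T1).

Thus the torsion has span $x_{N_2}(\phi)$. Its leading coefficient is a root of unity times $(\zeta-1)^k$, where
$$k=\sum_{\phi(z_v)=0}e_v.$$
We have $k=0$ exactly when $\phi$ is fibered, and $p$ divides $\operatorname{Nm}(\zeta-1)$. By (1), the representation $\rho=\rho^\omega$ has the required properties. This proves Theorem B. ∎

## 4. Proof of Theorem A, and sharpness

The implication 1 ⇒ 2 is (T3) applied to the cover defined by $\ker\alpha$. The implication 2 ⇒ 3 is trivial. We must choose $K$ so that $p\mid\operatorname{lc}\Delta^\alpha_\phi$ for every non-fibered $\phi$.

If $N$ is $S^1\times D^2$ or $S^1\times S^2$, there is no such $\phi$. For any other irreducible $N$, take $K=\ker\rho$ with $\rho$ as in Theorem B, and apply Lemma 2.2.

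In the remaining case $N$ is not prime, and we argue as in [FV11, Lemma 7.1]. By geometrization and [He], we have $\pi=\pi'*\pi''$ with both factors nontrivial and residually finite. Choose $K$ containing neither factor, and let $\ker\alpha\le K$.

Let $\mathcal V$ be the representation $\alpha_\phi$ over the fraction field of $\mathbb Z[\Lambda]$. There is an exact sequence
$$H_1(\pi;\mathcal V)\to\mathcal V\to H_0(\pi';\mathcal V)\oplus H_0(\pi'';\mathcal V).$$
The class $\phi$ is nonzero on one factor, say $\pi'$, and so $H_0(\pi';\mathcal V)=0$. The other factor acts nontrivially, so $\dim H_0(\pi'';\mathcal V)<\dim\mathcal V$. Therefore $H_1(\pi;\mathcal V)\ne0$. This gives $\Delta^\alpha_\phi=0$ for every $\phi\neq 0$. ∎

**Proposition 4.1.** *If $N$ has a fibered class and $\rho$ is an integral representation with finite image, then $\Delta^\rho_\phi\ne0$ for all $\phi$ outside finitely many hyperplanes.*

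*Proof.* Choose $J,x,y$ as in Lemma 2.1 for a fibered class. The same choice works for every $\phi$ with $\phi(x),\phi(y)\ne0$. The determinants $\det\rho_\phi(J)$ are specializations of one element of $\mathbb Z[H(\pi)]$. This element is nonzero, by (T3) and Lemma 2.2. Its specialization is nonzero whenever $\phi$ is injective on its support. ∎

Some manifolds have both a fibered and a non-fibered top cone; Dunfield's link exterior [Du] is an example. For these, no finite set of finite quotients gives a vanishing polynomial for every non-fibered integral class. In particular, condition 3 of Theorem A cannot be replaced by $\Delta^\alpha_\phi\ne0$.

## 5. Proof of Theorem C

We obtain vanishing from separability, as in [FV08]. The device of inserting a long chain of points into a permutation action and applying Jordan's theorem was used for free groups by Wilton [Wil].

We may assume that $\phi$ is primitive. Its sign does not affect the conclusion.

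### 5.1. A splitting

Take a properly embedded oriented surface dual to $\phi$ whose components are $\pi_1$-injective. The group $\pi$ surjects onto the fundamental group $F$ of the dual graph, and $\phi$ factors through $F$.

Suppose $F$ has rank at least two. Compose with any epimorphism $F\to\operatorname{Alt}(n)$, and let $\mathcal V$ be the resulting twisted coefficient module over $\mathbb Q(t)$. Then $H_1(\pi;\mathcal V)$ surjects onto $H_1(F;\mathcal V)$, which is nonzero because $\chi(F)<0$. This proves the theorem in this case.

Otherwise $F\cong\mathbb Z$, and a component $S$ on the unique cycle is dual to $\pm\phi$. Cutting along $S$ gives an HNN splitting
$$\pi=\langle B,s\mid sas^{-1}=\theta(a),\ a\in A\rangle,\qquad A=\pi_1(S)\le B,\qquad \phi(B)=0.$$
If $A=\theta(A)=B$, then $\ker\phi$ is finitely generated, and $\phi$ is fibered by Stallings' theorem [St] and the Poincaré conjecture. So, after reversing the splitting if necessary, $A\neq B$.

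Przytycki and Wise proved that the fundamental group of a connected, properly embedded, $\pi_1$-injective surface in a compact 3-manifold is separable [PW14, Theorem 1.1]. Hence some finite-index subgroup of $\pi$ contains $A$ but not $B$. Equivalently, there is a finite transitive $\pi$-set $\Omega_0$ with a point $x_0$ that is fixed by $A$ but not by $B$.

### 5.2. Orbit graphs

A $\pi$-set is a $B$-set with a permutation $s$ satisfying $sa=\theta(a)s$ for all $a\in A$. If a permutation $c$ commutes with $A$, then replacing $s$ by $sc$ gives another $\pi$-set.

To a finite $\pi$-set $\Omega$ associate a directed graph $Y(\Omega)$. Its vertices are the $B$-orbits and its edges are the $A$-orbits. The edge $Ax$ runs from $Bx$ to $Bsx$. The graph is connected exactly when the action is transitive. By the *length* of an edge path we mean the signed count of its edges.

If $x$ is fixed by $A$, we can *insert $m$ points at $x$*. Add points $y_1,\dots,y_m$ fixed by $\pi$, and then replace $s$ by $sc$, where $c$ is the cycle $(x\;y_1\cdots y_m)$. The new permutation sends
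$$x\mapsto y_1\mapsto\cdots\mapsto y_m\mapsto sx.$$
This subdivides the edge $\{x\}$ into $m+1$ edges.

Weight each edge of $Y(\Omega_0)$ by its cardinality. At each vertex, the total incoming and outgoing weights both equal the cardinality of that vertex. So the weights decompose as a sum of simple directed cycles. Exactly one of these cycles contains the edge $e=\{x_0\}$, which has weight one. At least two pass through $Bx_0$. Therefore $Y(\Omega_0)-e$ is connected and contains a simple directed cycle $\gamma$. Fix an edge $O$ of $\gamma$.

Let $\Omega_1=\Omega_0\times\mathbb Z/4$, with $B$ acting on the first factor and
$$s(x,i)=\begin{cases}(sx,i+1)&x\in O,\\(sx,i)&x\notin O.\end{cases}$$
Its graph is a fourfold cyclic cover of $Y(\Omega_0)$. Let $Y'$ be the complement of the four edges $e_i=\{(x_0,i)\}$. Since $\gamma$ crosses $O$ once, $Y'$ is connected. It contains a closed path of some length $k>0$.

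Choose a closed path that crosses $e_0$ once, positively, and otherwise lies in $Y'$. Insert points at $(x_0,0)$ until the length of this path is congruent to $1$ modulo $k$. Let $d$ be the cardinality of the resulting $\pi$-set. These choices do not depend on $n$.

Now let $n>4d$. Insert $n-d$ points at $(x_0,1)$, and call them the *chain*. The group $B$ acts by even permutations, since it acts on four copies of $\Omega_0$ and fixes all other points. If $s$ is odd, precompose it with the transposition of $(x_0,2)$ and $(x_0,3)$. This changes only the terminal vertices of $e_2$ and $e_3$.

We obtain an action $\alpha\colon\pi\to\operatorname{Alt}(n)$ on a set $\Omega$. The graph $Y(\Omega)$ is connected, has more edges than vertices, and contains two closed paths of coprime lengths.

### 5.3. Surjectivity

We show that the action is primitive. Consider an invariant partition into blocks of size at least two. More than half of the points lie in the chain, so some block contains two chain points.

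Let $C\cong\mathbb Z/\ell$ be the cycle of $s$ containing the chain. The blocks cut $C$ into the cosets of a nontrivial subgroup. Each such coset contains two points at cyclic distance at least $\ell/3>d$. The complement of the chain in $C$ is an arc with at most $d$ points. So every block meeting $C$ contains a chain point. That point is fixed by $B$, and hence the block is $B$-invariant.

The union of these blocks is invariant under $B$ and $s$, so it is all of $\Omega$. Thus $B$ preserves every block, and $s$ permutes the blocks in a single cycle, say of length $r$. This labels the vertices of $Y(\Omega)$ by $\mathbb Z/r$ so that each edge raises the label by one. Hence $r$ divides the length of every closed path. It follows that $r=1$, and the action is primitive.

Jordan's theorem [DM, Theorem 3.3D] says that, for fixed $d$ and large $n$, a primitive group of degree $n$ with a nonidentity element moving at most $d$ points contains $\operatorname{Alt}(n)$. The group $\alpha(B)$ contains such an element. So $\alpha$ is onto for all large $n$.

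### 5.4. Vanishing

Let $\mathcal V=\mathbb Q(t)[\Omega]$ be the permutation module twisted by $t^\phi$. The HNN splitting gives an exact sequence
$$H_1(\pi;\mathcal V)\to H_0(A;\mathcal V)\to H_0(B;\mathcal V).$$
The dimensions of the last two spaces are the numbers of edges and vertices of $Y(\Omega)$. Hence $H_1(\pi;\mathcal V)\ne0$. The polynomial of the permutation representation vanishes, and Lemma 2.2 gives $\Delta^\alpha_\phi=0$. ∎

## 6. Proof of Theorem D

A group $G$ is *RFRS* if it has finite-index normal subgroups $G=L_0\ge L_1\ge\cdots$ with trivial intersection such that
$$K_i:=\ker\big(L_i\to H(L_i)\big)\le L_{i+1}.$$
Subgroups of RFRS groups are RFRS. We use two results about a finitely generated RFRS group $G$ and its Linnell division ring $\mathcal D(G)$.

**(R1)** [JZ, Corollary 1.3] The ring $\mathcal D(G)$ is the universal division ring of fractions of $\mathbb QG$. In particular, a square matrix over $\mathbb QG$ that becomes invertible over some field is invertible over $\mathcal D(G)$.

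**(R2)** [Ki1, Theorem 5.2]; see also [Fi, Theorem 5.2]. Suppose a finite complex of finitely generated free $\mathbb QG$-modules is acyclic over $\mathcal D(G)$. Then there is a finite-index subgroup $L$ such that every class in $H^1(G;\mathbb R)$ restricts to a limit of classes $\eta\in H^1(L;\mathbb R)$ for which the complex is acyclic over $\operatorname{Nov}_{\mathbb Q}(L,\eta)$.

The problem of detecting Novikov invertibility in finite quotients comes from [Si]. The idea that invertibility is governed by the vertices of a determinant polytope is due to Kielak [Ki2]. We prove the version we need directly.

### 6.1. Reduction

The representation $\alpha_\phi$ extends to $\operatorname{Nov}_{\mathbb Z}(G,\phi)$, with values in matrices over the commutative Novikov completion of $\mathbb Z[\Lambda]$. So if $J$ has even a one-sided inverse, $\det\alpha_\phi(J)$ is a unit of this completion and is therefore monic.

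For the converse in part 1, Lemma 2.2 reduces us to the following task:

> Find finitely many integral representations $\rho$ with finite image such that $J$ is invertible over $\operatorname{Nov}_{\mathbb Z}(G,\phi)$ whenever all the $\det\rho_\phi(J)$ are monic.

We then take $K$ to be the intersection of their kernels.

For a finite-index subgroup $L$, let $J_L$ be the matrix of right multiplication by $J$, regarded as a map of free left $\mathbb ZL$-modules. The ring $\operatorname{Nov}_k(G,\phi)$ is free over $\operatorname{Nov}_k(L,\phi)$ on coset representatives. So $J$ is invertible over the former exactly when $J_L$ is invertible over the latter. Moreover,
$$\det\rho_\phi(J_L)=\det(\operatorname{Ind}_L^G\rho)_\phi(J)$$
for each representation $\rho$ of $L$.

Let $f_L\in\mathbb Z[H(L)]$ be the determinant of the abelianization of $J_L$. If some $f_L$ is zero, the permutation representation on the cosets of $L$ has determinant zero for every $\phi$, and the task is done. So assume that every $f_L$ is nonzero.

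Pass to a finite-index RFRS subgroup and apply (R1) and (R2) to the two-term complex defined by $J$. After replacing $(G,J)$ by a suitable $(L,J_L)$, we may assume that $G$ is RFRS. We then need only treat classes $\phi$ in the closure of
$$W=\{\eta\neq0: J\text{ is invertible over }\operatorname{Nov}_{\mathbb Q}(G,\eta)\}.$$

Let $n$ be the size of $J$, and fix an RFRS chain $(L_i)$. Put
$$H=H(G),\quad H_i=H(L_i),\quad \Gamma_i=G/K_i,\quad d_i=[G:L_i],\quad f_i=f_{L_i}.$$
Let $P_i\subset H\otimes\mathbb R$ be the projection of the Newton polytope of $f_i$, scaled by $1/d_i$. Its support function is $\xi\mapsto d_i^{-1}\deg_\xi f_i$. Write $\deg_\xi J$ for the largest $\xi$-degree of an entry of $J$.

### 6.2. Bounds independent of $i$

We have $K_{i+1}\le K_i$ and $K_i/K_{i+1}\le H_{i+1}$. Thus $\Gamma_i$ is poly-$\mathbb Z$, and $\mathbb Q\Gamma_i$ is a domain. It is a finite module over the central subring $\mathbb Q[H_i]^{\Gamma_i}$. Inverting the nonzero elements of that subring gives a division ring $D_i$, which has left dimension $d_i$ over the field $\mathbb Q(H_i)$.

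For $\xi\in H^1(G;\mathbb R)$, the function $\deg_\xi$ is additive on products in $\mathbb Q\Gamma_i$, so it extends to $D_i^\times$.

For a square matrix $X$ over $D_i$, let $\nu(X)\in\mathbb Q(H_i)$ be the determinant of right multiplication by $X$. Then $\nu(J)=f_i\ne0$, so $J$ is invertible over $D_i$.

**Lemma 6.1.** *Only finitely many polytopes occur among the $P_i$. Moreover, every nonzero entry $u$ of the inverse of $J$ over $D_i$ satisfies*
$$\deg_\xi u\le(n-1)\deg_\xi J-d_i^{-1}\deg_\xi f_i. \tag{3}$$

*Proof.* Use coset representatives $g_1,\dots,g_{d_i}$ of $H_i$ in $\Gamma_i$ as a basis. For $0\neq a\in\mathbb Q\Gamma_i$, the $(j,k)$ entry of the matrix of right multiplication by $a$ has degree at most
$$\deg_\xi a+\xi(g_j)-\xi(g_k).$$
Its part of exactly this degree is the corresponding entry for $\operatorname{in}_\xi a$. The correction terms cancel in each term of a determinant. Also $\nu(\operatorname{in}_\xi a)\neq0$, because $D_i$ is a division ring. It follows that
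$$\deg_\xi\nu(a)=d_i\deg_\xi a. \tag{4}$$
By multiplicativity, (4) holds for all $a\in D_i^\times$. The same estimate on entries shows that every $m\times m$ submatrix $X$ of $J$ with $\nu(X)\neq0$ satisfies
$$\deg_\xi\nu(X)\le d_i\,m\deg_\xi J. \tag{5}$$

Gaussian elimination over $D_i$ gives $f_i=\pm\nu(bz^{-1})$ for some nonzero $b,z\in\mathbb Q\Gamma_i$. By (4), the support function of $P_i$ is $\deg_\xi b-\deg_\xi z$. Near a generic $\xi$, this function is evaluation on an element of $H$. So the vertices of $P_i$ lie in the lattice $H$. By (5), all the $P_i$ lie in one bounded set. This proves the first assertion.

Jacobi's formula for the minors of an inverse matrix, applied over $\mathbb Q(H_i)$, gives
$$\nu(u)=\pm\nu(X)/\nu(J),$$
where $X$ is an $(n-1)\times(n-1)$ submatrix of $J$. Now (3) follows from (4) and (5). ∎

Choose an infinite set $I$ of indices for which $P_i$ is a fixed polytope $P$. A *vertex cone* is the open set of classes that attain their maximum on $P$ only at a given vertex.

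**Lemma 6.2.** *Suppose a vertex cone $U$ contains a class $\eta\in W$. Let $E$ be the inverse of $J$ over $\operatorname{Nov}_{\mathbb Q}(G,\eta)$.*

(a) *For every nonzero $\phi\in U$, the same matrix of formal sums $E$ is an inverse of $J$ over $\operatorname{Nov}_{\mathbb Q}(G,\phi)$.*

(b) *If $E$ has a non-integer coefficient, then there is a finite permutation representation $\rho$ such that $\det\rho_\phi(J)$ is non-monic for all nonzero $\phi\in U$.*

*Proof.* Let $i\in I$, and let $E_i$ be the image of $E$ over $\operatorname{Nov}_{\mathbb Q}(\Gamma_i,\eta)$. Each $\eta$-level of the support of $E$ is finite, and the groups $K_i$ decrease to the trivial group. So each term of $E$ survives in $E_i$, with the same coefficient, for all large $i$.

The element $f_i$ is a unit of $\operatorname{Nov}_{\mathbb Q}(H_i,\eta)$. Hence $\operatorname{in}_\eta f_i$ is a single term, with a coefficient $c_i\in\mathbb Z$. Since $P_i=P$, this term is also $\operatorname{in}_\xi f_i$ for every $\xi\in U$. Thus $f_i^{-1}$ is given by the same geometric series for all $\xi\in U$.

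By the adjugate formula over $\mathbb Z[H_i]$, we have $E_i=f_i^{-1}C_i$ for a matrix $C_i$ over $\mathbb Z\Gamma_i$. The same expression is the inverse of $J$ over $D_i$. Consequently, for every $\xi\in U$, the right side of (3) bounds $\xi$ on the support of $E_i$. That bound does not depend on $i\in I$. Therefore every $\xi\in U$ is bounded above on the support of $E$.

Fix $\phi\in U$. Apply this conclusion to the classes $\phi\pm\varepsilon\xi_j$, where $(\xi_j)$ is a basis of $H^1(G;\mathbb R)$ and $\varepsilon$ is small. It follows that the part of the support of $E$ on which $\phi\ge r$ has bounded, hence finite, image in $H$. Each fiber of this map is finite, because it lies in one $\eta$-level. So $E$ is a matrix over $\operatorname{Nov}_{\mathbb Q}(G,\phi)$. Since $J$ has finite support, the identities $JE=EJ=1$ do not depend on the completion. This proves (a).

For (b), choose $i\in I$ such that $E_i$ has a non-integer coefficient. Then $c_i\ne\pm1$, since otherwise $f_i^{-1}C_i$ would be integral. For the permutation representation $\rho$ on the cosets of $L_i$, we have $\operatorname{lc}\det\rho_\phi(J)=c_i$ for all nonzero $\phi\in U$. ∎

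### 6.3. Conclusion

Fix $j\in I$. We list finitely many representations, of two kinds.

*First kind.* For each leading part $g$ of $f_j$ with at least two terms, choose a prime dividing none of its nonzero coefficients. Lemma 2.3 gives a finite-order character $\omega$ of $H_j$ for which $\operatorname{Nm}g(\omega)$ is a nonzero multiple of that prime. Include $\rho^\omega$. Whenever $\operatorname{in}_\phi f_j=g$, we have
$$\operatorname{lc}\det\rho^\omega_\phi(J)=\operatorname{Nm}g(\omega)\neq\pm1.$$

*Second kind.* For each vertex cone that meets $W$ and whose matrix $E$ is not integral, include the representation given by Lemma 6.2(b).

Suppose $\phi\ne0$ lies in the closure of $W$ and all the listed determinants are monic. By the first kind, $\operatorname{in}_\phi f_j$ is a single term. So $\phi$ lies in a vertex cone, and this open cone meets $W$. By the second kind, its matrix $E$ is integral. By Lemma 6.2(a), $J$ is invertible over $\operatorname{Nov}_{\mathbb Z}(G,\phi)$. This proves part 1.

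For part 2, choose one $\alpha$ that works in part 1 for all the finitely many matrices of Lemma 2.1. Given $\phi$, take the corresponding $J$ and $x$. The element $x-1$ is a unit of $\operatorname{Nov}_{\mathbb Z}(G,\phi)$, so $H_1(G;\operatorname{Nov}_{\mathbb Z}(G,\phi))$ is the cokernel of $J$.

If this cokernel vanishes, then $J$ has a one-sided inverse. So $\det\alpha_\phi(J)$ is monic, and $\Delta^\alpha_\phi$ is monic by Lemma 2.1(b). Conversely, if $\Delta^\alpha_\phi$ is monic, then $J$ is invertible by Lemma 2.1(b) and part 1, and the cokernel vanishes. ∎
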